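\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\D{\mathcal D}
\def\M{\mathcal M}
\def\pp{\mathcal P}
\def\e{\varepsilon}
\def\bi{\mathbf i}
\def\bj{\mathbf j}
\def\bg{\mathbf g}
\def\ba{\mathbf a}

\begin{document}

\title{The minimum codegree threshold for deciding Hamilton $(k/2)$-cycles in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even $k\ge4$ and every $\gamma>0$, we characterize the large $n$-vertex $k$-uniform hypergraphs with minimum codegree at least $(1/k+\gamma)n$ that contain a Hamilton $(k/2)$-cycle. The characterization can be tested in polynomial time. The constant $1/k$ is optimal, since the problem is NP-complete for minimum codegree $n/k-n^{\e}$. Garbe and Mycroft had obtained such a result for $k=4$ and codegree close to $n/2$. We also show that minimum codegree $(1/k+\gamma)n$ forces a $(k/2)$-cycle missing only a bounded number of vertices.
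\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem states that a graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian. It has been carried over to hypergraphs in a long series of papers, surveyed in \cite{RR,Zhao}. A \emph{$k$-graph} is a $k$-uniform hypergraph. Its \emph{minimum codegree} $\delta_{k-1}(H)$ is the largest $m$ such that any $k-1$ vertices lie in at least $m$ edges. For $1\le\ell<k$, an \emph{$\ell$-cycle} has cyclically ordered vertices, its edges are intervals of $k$ vertices, and successive edges overlap in precisely $\ell$ vertices. It is \emph{tight} if $\ell=k-1$, and it is a \emph{Hamilton $\ell$-cycle} of $H$ if it is a spanning subgraph of $H$.

The minimum codegree that forces a Hamilton $\ell$-cycle is known asymptotically. It is $n/2$ when $k-\ell$ divides $k$, by R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06,RRS08}. Otherwise it is $n/(\lceil \frac{k}{k-\ell}\rceil(k-\ell))$, by H\`an and Schacht \cite{HS} for $\ell<k/2$ and by K\"uhn, Mycroft and Osthus \cite{KMO} in general. For $\ell=k/2$ and large $n$ the exact value was found by Garbe and Mycroft \cite{GM} when $k=4$, and by H\`an, Han and Zhao \cite{HHZ} when $k\ge6$. Their extremal examples are parity constructions, and much of the work lies in finding a few edges that break the parity.

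Which hypergraphs below the threshold are Hamiltonian, and can they be recognized efficiently? For graphs the problem is NP-complete as soon as the minimum degree drops to $(1/2-\gamma)n$ \cite{DHK}. Karpi\'nski, Ruci\'nski and Szyma\'nska \cite{KRS} took up the question for hypergraphs, and Garbe and Mycroft \cite{GM} showed that it is NP-hard for tight cycles already at codegree $n/2-O(1)$. Perfect matchings behave differently. Their codegree threshold is also about $n/2$ \cite{RRS09}, but Keevash, Knox and Mycroft \cite{KKM} proved that their existence can be decided in polynomial time down to codegree $(1/k+\gamma)n$. Han \cite{Han} improved this to $n/k$. For Hamilton cycles, the only result of this kind that we know of is due to Garbe and Mycroft \cite{GM}. It concerns $2$-cycles in $4$-graphs of codegree at least $(1/2-\e)n$, for a small constant $\e>0$.

We determine where the problem becomes hard for $(k/2)$-cycles in every even uniformity.

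\begin{theorem}\label{thm:alg}
Let $k\ge4$ be even, and consider the problem of deciding whether an $n$-vertex $k$-graph $H$ contains a Hamilton $(k/2)$-cycle.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\gamma>0$, the problem can be solved in polynomial time when $\delta_{k-1}(H)\ge(1/k+\gamma)n$. The exponent of the running time depends only on $k$.
\item For every $\e>0$, the problem is NP-complete when $\delta_{k-1}(H)\ge n/k-n^{\e}$.
\end{enumerate}
\end{theorem}

Part (i) follows from our main result, Theorem~\ref{thm:main}, which characterizes Hamiltonicity in this range by a substructure of bounded size. The proof also shows that the obstructions between $n/k$ and $n/2$ cost only a bounded number of vertices.

\begin{theorem}\label{thm:near}
For every even $k\ge4$ there is a constant $c$ such that the following holds for every $\gamma>0$ and all sufficiently large $n$. Every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge(1/k+\gamma)n$ contains a $(k/2)$-cycle on at least $n-c$ vertices.
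\end{theorem}

Applying Theorem~\ref{thm:alg}(i) after each deletion of at most $c$ vertices, one can therefore compute the length of a longest $(k/2)$-cycle in polynomial time.

\subsection{Lower bound constructions}

From now on $k=2r\ge4$. A \emph{block} is a set of $r$ vertices. Two blocks are \emph{adjacent} if they are disjoint and their union is an edge. A \emph{path} is a sequence of pairwise disjoint blocks in which consecutive blocks are adjacent, and a \emph{cycle} is a cyclic sequence of this kind with at least three blocks. Thus our cycles are exactly the $(k/2)$-cycles.

Every vertex of a cycle lies in two of its edges. So if $H$ consists of all $k$-sets meeting a set $A$, then $\delta_{k-1}(H)\ge|A|$ and no cycle has more than $k|A|$ vertices. Hence the constant $1/k$ in Theorem~\ref{thm:near} is best possible. Hardness follows by hiding a graph inside this example, in the manner of the reductions in \cite{DHK,KRS}.

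\begin{construction}
Let $G$ be a graph with $g\ge2$ vertices, let $a\ge g$, and put $n=r(g+2a-1)$. In a set of $n$ vertices choose disjoint blocks $L_v$ for $v\in V(G)$, and a set $A$ of $a$ further vertices. The edges of $H(G,a)$ are all $k$-sets meeting $A$ and the sets $L_u\cup L_v$ with $uv\in E(G)$.
\end{construction}

\begin{proposition}\label{prop:hard}
The $k$-graph $H(G,a)$ has minimum codegree at least $a=n/k-(g-1)/2$. It has a Hamilton $(k/2)$-cycle if and only if $G$ has a Hamilton path.
\end{proposition}

\begin{proof}
The codegree bound is clear. A Hamilton cycle has $g+2a-1$ edges, and at most $2a$ of them meet $A$. The others give a subgraph $G'$ of $G$ with at least $g-1$ edges and maximum degree at most two. The edges belonging to a cycle of $G'$ would cover each of their vertices twice, and so would meet no other edge of the Hamilton cycle. Hence $G'$ is acyclic, and it is a Hamilton path.

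Conversely, let $v_1\dots v_g$ be a Hamilton path of $G$. Split the vertices outside $\bigcup_v L_v$ into blocks $A_1,\dots,A_a$ and $B_1,\dots,B_{a-1}$ such that each $A_i$ contains one vertex of $A$. Then $L_{v_1}\dots L_{v_g}A_1B_1A_2\dots B_{a-1}A_a$ is a Hamilton cycle.
\end{proof}

Taking $a=g^{\lceil1/\e\rceil}$ proves Theorem~\ref{thm:alg}(ii).

\subsection{Frames and the main result}

The characterization is stated in terms of the following decomposition, which we construct in Section~\ref{sec:deferred}. The letter $T$, with or without decorations, always denotes a set of $r-1$ vertices. We write $T+v$ for $T\cup\{v\}$.

\begin{lemma}[Decomposition Lemma]\label{lem:dec}
For every even $k\ge4$ there are $q\in\mathbb N$ and $\beta>0$ such that for every function $f\colon\mathbb N\to\mathbb N$ there is a constant $C_0$ with the following property. Let $\gamma>0$, let $n$ be sufficiently large, and let $H$ be a $k$-graph on an $n$-set $V$ with $\delta_{k-1}(H)\ge(1/k+\gamma)n$. In time $O(n^{C_0})$ one can compute a set $W$ of at most $C_0$ vertices and the objects below. Here $V'=V\setminus W$, and $\Gamma$ is the adjacency graph on the blocks contained in $V'$.
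\begin{enumerate}[label=\textup{(\alph*)}]
\item The graph $\Gamma$ has minimum degree at least $\binom nr/k$. Every component of $\Gamma$ stays connected when we delete all blocks meeting a given set of at most $f(|W|)$ vertices.
\item Let $D$ be a component of $\Gamma$. Call $u,v\in V'$ \emph{$D$-close} if there are at least $\beta n^{k-1}$ pairs $(L,T)$ such that $L\in D$ and both $T+u$ and $T+v$ are neighbours of $L$ in $\Gamma$. There is a partition $\pp_D$ of $V'$ into parts of size at least $\beta n$, such that any two vertices of a part are joined by at least $\beta n^3$ walks of length four whose consecutive vertices are $D$-close.
\item The common refinement $\pp$ of all the $\pp_D$ has at most $q$ parts. The \emph{index vector} $\bi(Y)=(|Y\cap P|)_{P\in\pp}$ takes at most $q$ values on the sets $Y$ with $|Y|\le k$.
\item The blocks in $V'$ are partitioned into at most $q$ \emph{cells}, each containing at least $\beta n^r$ blocks. Each cell $X$ has a vector $\ba_X$ such that any $L,L'\in X$ are joined in $\Gamma$ by at least $\beta n^{3r}$ walks $LABA'L'$ with $\bi(A)=\bi(A')=\ba_X$.
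\end{enumerate}
\end{lemma}

Only finitely many lattices in $\mathbb Z^d$, $d\le q$, are generated by nonnegative integer vectors with coordinate sum $k$. Fix $M\ge3$ such that each of them that has rank $d$ contains $M\mathbb Z^d$. All congruences of vectors are taken modulo $M$. Put
\[
C(x)=(x+1)(M+2)q^2M^q\qquad\text{and}\qquad f(x)=rC(x)+Mq+4kMq^3 .
\]
From here until the end of Section~\ref{sec:rigid} we assume that $0<\gamma\le1/10$ and that $n$ is sufficiently large. We fix $H$ and a decomposition as in Lemma~\ref{lem:dec} for this $f$, and write $C=C(|W|)$. Note that $q$, $\beta$, $M$ and the bounds on $|W|$ and $C$ depend only on $k$.

A \emph{closed family} $\D$ is a nonempty union of components of $\Gamma$. By (d), it is a union of cells. For $T\subseteq V'$ put
\[
S_T=\{v\in V'\setminus T: T+v\in\D\}.
\]
A \emph{typing} of $\D$ is a partition of $V'$ into \emph{classes} such that every $S_T$ equals $P\setminus T$ for some class $P$. In that case $\D$ is invariant under transpositions within a class, so whether a block lies in $\D$ depends only on the sizes of its intersections with the classes. A set of vertices is \emph{small} if it has at most $(2/k+\gamma)n$ elements, and \emph{large} otherwise. We call $\D$ \emph{rigid} if it has a typing and every block of $\D$ meets a small class. For example, if $A$ is small and $H$ consists of the $k$-sets meeting $A$ in an even number of vertices, then the blocks meeting $A$ in an odd number of vertices form a rigid family.

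A \emph{frame} $F$ is a cyclic sequence of at least three pairwise disjoint blocks in which every consecutive pair is declared to be a \emph{link} or a \emph{gap}. The two blocks of a link must be adjacent. The two blocks of a gap must lie in a common cell. Let $\D(F)$ be the union of the components of $\Gamma$ that contain a gap of $F$. Let $\bg(F)$ be the sum of $\ba_X$ over all gaps, where $X$ is the cell of the gap.

A frame $F$ is a \emph{solution} if it has at most $C$ blocks and at least one gap, $W\subseteq V(F)$, and one of the following holds:
\begin{enumerate}[label=(S\arabic*)]
\item $\D(F)$ is rigid, and $V\setminus V(F)$ can be partitioned into blocks of $\D(F)$;
\item $\D(F)$ is not rigid, and $\bi(V\setminus V(F))\equiv\bg(F)$.
\end{enumerate}

\begin{theorem}[Main Result]\label{thm:main}
The $k$-graph $H$ contains a Hamilton $(k/2)$-cycle if and only if it has a solution.
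\end{theorem}

Solutions play the part of the parity-breaking bridges in \cite{GM,HHZ}, and of the bounded matchings that correct divisibility in \cite{KKM,Han}.

\subsection{Proof of Theorem~\ref{thm:main}}

The two kinds of solution are completed by different methods.

\begin{theorem}[Flexible Case]\label{thm:flex}
Let $F$ be a frame with at most $C$ blocks such that $\D(F)$ is nonempty and not rigid. Let $U\subseteq V'\setminus V(F)$ satisfy $|V'\setminus U|\le rC+Mq$ and $\bi(U)\equiv\bg(F)$. Then $H$ contains a cycle with vertex set $V(F)\cup U$.
\end{theorem}

\begin{theorem}[Rigid Case]\label{thm:rigid}
Let $\D$ be rigid. Suppose that $U\subseteq V'$ satisfies $|V'\setminus U|\le rC+k^2$ and can be partitioned into blocks of $\D$. Then $U$ has a partition $\M$ into blocks of $\D$ such that every block of $\D$ is adjacent to at least $(1/2+\gamma/4)|\M|$ members of $\M$.
\end{theorem}

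\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a solution and $U=V\setminus V(F)$. If (S2) holds, we apply Theorem~\ref{thm:flex}. If (S1) holds, take $\M$ from Theorem~\ref{thm:rigid}. The two blocks of any gap have at least $\gamma|\M|/2$ common neighbours in $\M$, so we can fill all gaps but one with distinct single members of $\M$. The remaining members induce a graph with $N$ vertices and minimum degree at least $(N+1)/2$. By Ore's theorem \cite{Ore}, any two vertices of such a graph are the ends of a Hamilton path. We fill the last gap with a Hamilton path whose ends are adjacent to the two blocks of the gap.

Conversely, suppose that $H$ has a Hamilton cycle. Consider the frames $F$ with $W\subseteq V(F)$ such that
\begin{equation}\label{eq:inv}
\bi(V(F))+\bg(F)\equiv\bi(V)\quad\text{and}\quad V\setminus V(F)\text{ can be partitioned into blocks of }\D(F).
\end{equation}
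The Hamilton cycle, with no gaps, is such a frame. Choose one with as few blocks as possible. It suffices to show that $F$ has at most $C$ blocks. Indeed, then $V(F)\ne V$, so $\D(F)$ is nonempty by \eqref{eq:inv}, and $F$ is a solution whether or not $\D(F)$ is rigid.

At most $|W|$ blocks of $F$ meet $W$, and the others form at most $|W|+1$ arcs. Neither a link nor a gap within an arc leaves a component of $\Gamma$, so each arc lies in one component. If $F$ has more than $C$ blocks, then some arc has more than $(M+1)q^2M^q$ blocks. For a block $L$ of this arc, let $\mathbf s(L)$ be the sum of the index vectors of the blocks of the arc up to and including $L$, plus the vectors $\ba_X$ of the gaps between these blocks. By the pigeonhole principle there are blocks $L_0,\dots,L_{M+1}$, in this order along the arc, with the same cell $X$, the same index vector $\mathbf x$, and the same value of $\mathbf s$ modulo $M$.

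Replace the part of the arc from $L_0$ to $L_{M+1}$ by the sequence $L_0,L_1,\dots,L_{M-1},L_{M+1}$, and declare its $M$ consecutive pairs to be gaps. The old part after $L_0$ contributed $\mathbf s(L_{M+1})-\mathbf s(L_0)\equiv\mathbf 0$ to $\bi(V(F))+\bg(F)$. The new part contributes $M(\mathbf x+\ba_X)\equiv\mathbf 0$. All deleted blocks and gaps belong to the component containing $X$, which has a gap in the new frame. So the new frame satisfies \eqref{eq:inv} and has fewer blocks, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(i)]
We may assume that $\gamma\le1/10$ is rational, and we treat bounded $n$ by exhaustive search. Otherwise we compute the decomposition and examine all $O(n^{rC})$ frames with at most $C$ blocks.

By \eqref{eq:ext} below, if a typing exists, then two vertices share a class exactly when they lie in a common set $S_T$, and there are fewer than $k$ classes. So rigidity can be tested in polynomial time. In a rigid family the blocks have boundedly many patterns of intersection sizes with the classes. We test (S1) by trying all multiplicities of these patterns, and we test (S2) directly.
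\end{proof}

We prove Theorem~\ref{thm:flex} in Section~\ref{sec:flex} by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06}. We use it in the lattice form developed by Han \cite{Han}, which builds on the index vectors of Keevash and Mycroft \cite{KM} and the reachability of Lo and Markstr\"om \cite{LM}. Theorems~\ref{thm:rigid} and~\ref{thm:near} are proved in Section~\ref{sec:rigid}.

The main difficulty, compared with perfect matchings, is that a cycle may be confined to one component of $\Gamma$. Below codegree $2n/k$, such a component may have too little space to cover $V$ even approximately. We show that only rigid families can be short of space. This rests on the following exact statement.

\subsection{Closed families with a small neighbourhood}

Let $N(K)$ be the set of vertices in $V'$ that extend a $(k-1)$-set $K$ to an edge. Put $m=(1/k+\gamma)n-|W|$, so that $|N(K)|\ge m$. Let $\D$ be closed and $T\subseteq V'$. By Lemma~\ref{lem:dec}(a), some $L\in\D$ is disjoint from $T$, and for each such $L$ we have
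\begin{equation}\label{eq:ext}
N(L\cup T)\subseteq S_T,\qquad\text{so}\qquad |S_T|\ge m .
\end{equation}
Thus any set of at most $r-1$ vertices of $V'$ extends to a block of $\D$, and the added vertices can be chosen outside any given set of $10k$ vertices. In particular, every class of a typing has at least $m>n/k$ vertices.

\begin{lemma}\label{lem:struct}
Let $\D$ be closed, and suppose that $S_{T_0}$ is small for some $T_0$. Then either $\D$ has a typing, or $r=2$ and the vertex of $T_0$ lies in a complete component of the graph $(V',\D)$.
\end{lemma}

\begin{proof}
All vertices in this proof are in $V'$. We first show that
\begin{equation}\label{eq:star}
\text{if }T\cap T'=\emptyset,\ |S_{T'}|<2m\text{ and }S_T\cap S_{T'}\ne\emptyset,\text{ then }S_T\setminus T'=S_{T'}\setminus T .
\end{equation}
Let $u\notin T\cup T'$ and $v\in N(T\cup T'+u)$. Splitting this edge in two ways, we see that $u\in S_T$ if and only if $v\in S_{T'}$, and that $u\in S_{T'}$ if and only if $v\in S_T$. Taking $u\in S_T\cap S_{T'}$ gives $|S_T\cap S_{T'}|\ge m$. A vertex $u\in S_T\setminus S_{T'}$ outside $T'$ would give $|S_{T'}\setminus S_T|\ge m$, and so $|S_{T'}|\ge2m$. Hence there is no such vertex. A vertex $u\in S_{T'}\setminus S_T$ outside $T$ would have a neighbour $v$ of the kind just excluded. This proves \eqref{eq:star}.

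Fix $u_0\in S_{T_0}$ and let $\mathcal T=\{T:u_0\in S_T\}$. By \eqref{eq:star}, every $T_1\in\mathcal T$ disjoint from $T_0$ satisfies $|S_{T_1}|\le|S_{T_0}|+r<2m$. Given $T,T'\in\mathcal T$ and $v\notin T\cup T'$, choose $T_1\in\mathcal T$ disjoint from $T_0\cup T\cup T'+v$. By \eqref{eq:star}, the vertex $v$ lies in all or none of $S_T$, $S_{T_1}$, $S_{T'}$. Therefore the set $S=\bigcup_{T\in\mathcal T}S_T$ satisfies $S_T=S\setminus T$ for all $T\in\mathcal T$.

More generally, suppose that $S_T$ contains a vertex $u\in S$, and let $v\notin T$. Choose $T_1\in\mathcal T$ disjoint from $T_0\cup T\cup\{u,v\}$. Then $u\in S_{T_1}$, and \eqref{eq:star} shows that $v\in S_T$ if and only if $v\in S$. So
\begin{equation}\label{eq:valid}
S_T\cap S\ne\emptyset\quad\Longrightarrow\quad S_T=S\setminus T .
\end{equation}
Call $T$ \emph{valid} if $S_T$ meets $S$.

\medskip
\noindent\textit{Case 1: $r\ge3$.} Let $T$ be valid, let $L\in\D$ be disjoint from $T$, and let $a\in T$ and $b\in L$. Any $y\in N(L\cup T)$ lies in $S$, and the edge $L\cup T+y$ also splits into $L-b+a$ and $T-a+b+y$. By \eqref{eq:valid},
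\begin{equation}\label{eq:exch}
L-b+a\in\D\quad\Longleftrightarrow\quad T-a+b\text{ is valid}.
\end{equation}

Now let $u,v\in S_T$ be distinct, and suppose that $u\in S_{T'}$ and $v\notin T'$. We claim that $v\in S_{T'}$. Since $r\ge3$, we can extend $u$ and another vertex $y\in S$ to a block of $\D$. Removing $y$ gives a valid set $T_1$ containing $u$, and we may choose it so that $T_1-u$ avoids $T\cup T'+v$. Applying \eqref{eq:exch} to $T_1$ and $L=T+v$ shows that $T_1-u+v$ is valid. Applying it to $T_1-u+v$ and $L=T'+u$ gives $T'+v\in\D$, as claimed.

It follows that lying in a common set $S_T$ is an equivalence relation. For transitivity, if $u$ is related to both $v$ and $v'$, take $T'$ avoiding $v,v'$ with $u\in S_{T'}$ and apply the claim twice. By the claim, the equivalence classes form a typing.

\medskip
\noindent\textit{Case 2: $r=2$.} Here $(V',\D)$ is a graph with minimum degree at least $m>n/4$. Let $S'$ be the set of vertices with a neighbour in $S$. By \eqref{eq:valid}, every $a\in S'$ has neighbourhood $S\setminus\{a\}$. If $S'$ meets $S$, then $S$ spans a complete component, which contains the vertex of $T_0$.

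Otherwise $S\cup S'$ spans a complete bipartite component with both sides of size at least $m$. The set $S''$ of remaining vertices is small. If it is nonempty, the same argument shows that each of its components is complete or complete bipartite. Since $4m>n$, it is a single complete component. So the nonempty sets among $S$, $S'$, $S''$ form a typing.
\end{proof}

\subsection*{Notation}
We write $\alpha\ll\beta$ when $\alpha$ is chosen sufficiently small in terms of $\beta$. For a real function $w$ on vertices we put $w(Y)=\sum_{v\in Y}w(v)$, and $x^+=\max\{x,0\}$. A tuple of $jr$ vertices is read as a sequence of $j$ blocks.

\section{The flexible case -- proof of Theorem~\ref{thm:flex}}\label{sec:flex}

Throughout this section $\D=\D(F)$ is closed and not rigid. Let $H_\D$ be the $k$-graph on $V'$ whose edges are the unions of two adjacent blocks of $\D$. Fix a component $D\subseteq\D$, and write $\bj(Y)=(|Y\cap P|)_{P\in\pp_D}$. Since $\pp$ refines $\pp_D$, the congruence $\bi(Y)\equiv\mathbf 0$ implies $\bj(Y)\equiv\mathbf 0$. A vector is \emph{$\mu$-robust} if it equals $\bj(e)$ for at least $\mu n^k$ edges $e$ of $H_\D$.

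Let $L$ and $L'$ be disjoint blocks in a cell $X$. A \emph{connector} for them is a tuple of $h_1=(2M+1)r$ vertices of $V'$ that forms the interior of a path from $L$ to $L'$ and has index vector congruent to $\ba_X$.

A \emph{piece} is a path in $V'$ whose two end blocks lie in a common cell $X\subseteq\D$. Its \emph{value} is the sum of $\ba_X$ and the index vector of its vertex set. An \emph{absorber} for a $k$-set $Y$ is a tuple of $h_2=3r(4k+1)$ vertices outside $Y$ that forms $4k+1$ disjoint pieces of three blocks each. We require that these pieces can be replaced by disjoint paths with the same end blocks that cover the same vertices together with $Y$.

\begin{lemma}[Connecting Lemma]\label{lem:conn}
Suppose $1/n\ll\beta_1\ll1/k$. Any two disjoint blocks in a common cell have at least $\beta_1n^{h_1}$ connectors.
\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Suppose $1/n\ll\beta_1\ll\mu,1/k$. Every $k$-set $Y\subseteq V'$ for which $\bj(Y)$ is $\mu$-robust has at least $\beta_1n^{h_2}$ absorbers.
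\end{lemma}

\begin{lemma}[Lattice Lemma]\label{lem:lat}
Suppose $1/n\ll\mu\ll\gamma,1/k$. The $\mu$-robust vectors span $\mathbb R^{\pp_D}$.
\end{lemma}

\begin{lemma}[Path-cover Lemma]\label{lem:cover}
Suppose $1/n\ll1/p\ll\alpha\ll\gamma,1/k$. Let $U\subseteq V'$ with $|V\setminus U|\le\gamma n/4$. Then there are at most $p$ disjoint pieces in $U$ that cover all but at most $\alpha n$ vertices of $U$ and whose values sum to $\mathbf 0$ modulo $M$.
\end{lemma}

We also need a standard selection argument.

\begin{lemma}\label{lem:sel}
Suppose $1/n\ll\e\ll\beta',1/h,1/k$. Consider at most $n^k$ families, each consisting of at least $\beta'n^h$ tuples of $h$ distinct vertices. Then their union contains at most $\e n$ pairwise disjoint tuples that include at least $\beta'\e n/4$ members of each family.
\end{lemma}

\begin{proof}
Draw $\lfloor\e n\rfloor$ uniformly random $h$-tuples in turn. Keep a tuple if it belongs to some family and is disjoint from those kept before. At each step, whatever happened earlier, we keep a member of a given family with probability at least $\beta'-h^2\e\ge\beta'/2$. Chernoff's inequality and a union bound finish the proof.
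\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Choose constants
\[
1/n\ll1/p\ll\e_3\ll\e_2\ll\e_1\ll\beta_1\ll\mu\ll\gamma,1/k,
\]
and write robust for $\mu$-robust. We enlarge $F$ using vertices of $U$. Call the current frame $F'$ \emph{balanced} if $\bi(U\setminus V(F'))\equiv\bg(F')$. The frame $F$ is balanced.

Two operations keep a frame balanced. The first is to fill a gap with a connector. The second is to insert pieces whose values sum to $\mathbf 0$ modulo $M$. Here a piece with ends in a cell $X$ is inserted into a gap of $X$, which is thereby replaced by two gaps of $X$.

\medskip
\noindent\textbf{Step 1. A gap in every cell of $\D$.}
Suppose that some cell of $\D$ has no gap. Its component contains a cell that has one. By Lemma~\ref{lem:dec}(a) and (d), outside any set of at most $f(|W|)$ vertices there are adjacent blocks $L,L'$ of this component such that the cell of $L$ has a gap and the cell of $L'$ has none. Greedily choose $2Mq^3$ disjoint such pairs among the unused vertices of $U$. Some $2M$ of them, say $L_iL_i'$ for $i\in[2M]$, have the same cells $X,X'$ and the same vector $\bi(L_i\cup L_i')$. Insert the sequence
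\[
L_1L_1',\quad L_2'L_2,\quad L_3L_3',\quad\dots,\quad L_{2M}'L_{2M}
\]
into a gap of $X$. The displayed pairs are links, and all other new consecutive pairs are gaps. This adds $2M$ links with equal index vectors and $M$ gaps to each of $X$ and $X'$, so the frame stays balanced.

After at most $q$ rounds every cell of $\D$ has a gap. At no time did we have to avoid more than $rC+Mq+2kMq+2kMq^3\le f(|W|)$ vertices of $V'$.

\medskip
\noindent\textbf{Step 2. Absorbers.}
By Lemmas~\ref{lem:abs} and~\ref{lem:sel}, there are at most $\e_1n$ disjoint absorbers on unused vertices of $U$ that include at least $\beta_1\e_1n/8$ absorbers for every $k$-set with a robust vector. Group them by the total value of their pieces modulo $M$. Discard fewer than $M$ from each group, so that the size of each group is divisible by $M$. At least $\beta_1\e_1n/10$ absorbers remain for every such $k$-set.

Insert the pieces of all remaining absorbers. Then use Lemma~\ref{lem:conn} to fill gaps greedily, until exactly one gap is left in each cell of $\D$. The frame is balanced and has $O(\e_1n)$ vertices.

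\medskip
\noindent\textbf{Step 3. Two reserves.}
Put $t=M\lfloor\e_2n\rfloor$. For each robust vector, greedily choose $t$ edges with that vector, all disjoint and on unused vertices of $U$. Let $R$ be their union. Then
\begin{equation}\label{eq:R}
\bj(R)=t\sum_{\mathbf v\text{ robust}}\mathbf v\equiv\mathbf 0 .
\end{equation}
Next apply Lemmas~\ref{lem:conn} and~\ref{lem:sel} to the unused vertices of $U\setminus R$. We obtain a reservoir of at most $\e_3n$ disjoint tuples that includes at least $\beta_1\e_3n/8$ connectors for any two disjoint blocks in a common cell.

\medskip
\noindent\textbf{Step 4. An almost spanning cycle.}
Apply Lemma~\ref{lem:cover} with $\alpha=\e_3$ to the vertices of $U$ outside the frame, the set $R$ and the reservoir. Insert the resulting pieces. There are now at most $p+q$ gaps, and we fill them with distinct connectors from the reservoir. We obtain a balanced frame without gaps, that is, a cycle. The vertices of $U$ that it misses form a set $R\cup R'$, where $R'$ is disjoint from $R$ and $|R'|\le(h_1+1)\e_3n$. Balance and \eqref{eq:R} give $\bj(R')\equiv\mathbf 0$.

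\medskip
\noindent\textbf{Step 5. Absorption.}
By Lemma~\ref{lem:lat} and the choice of $M$, each unit vector multiplied by $M$ is an integer combination of robust vectors. There are only boundedly many possibilities for the set of robust vectors, so the coefficients can be bounded in absolute value by a constant $K=K(k)$. Hence $\bj(R')$ is an integer combination of robust vectors with coefficients of absolute value at most $K|R'|\le t$.

By \eqref{eq:R}, the vector $\bj(R\cup R')$ is a nonnegative integer combination of robust vectors. So $R\cup R'$ can be partitioned into $k$-sets with robust vectors. There are at most $2qt<\beta_1\e_1n/10$ of these sets, and we assign a different absorber to each. Replacing the pieces of these absorbers gives a cycle on $V(F)\cup U$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:conn} and~\ref{lem:abs}}

In both proofs we build tuples in $\Omega(n^h)$ ways, where $h$ is the length of the tuple. Only $O(n^{h-1})$ of them repeat a vertex or meet a prescribed set of bounded size, so we ignore such coincidences.

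\begin{proof}[Proof of Lemma~\ref{lem:conn}]
Let $L,L'$ lie in the cell $X$. By Lemma~\ref{lem:dec}(c) and (d), there are a vector $\mathbf b$ and a family $\mathcal F$ of at least $\beta n^{3r}/q$ triples $(A,B,A')$ such that $LABA'L'$ is a walk, $\bi(A)=\bi(A')=\ba_X$ and $\bi(B)=\mathbf b$. Two applications of Jensen's inequality give $\Omega(n^{h_1})$ choices of $A_1,\dots,A_M,B_1,\dots,B_M,A'$ with $(A_i,B_j,A')\in\mathcal F$ for all $i,j$. Then $LA_1B_1A_2B_2\dots A_MB_MA'L'$ is a path. Its interior has index vector $(M+1)\ba_X+M\mathbf b\equiv\ba_X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Let $x,x'$ be $D$-close. A \emph{host} for them is a triple $(B,T,B')$ in which $B$ and $B'$ lie in a common cell of $D$, and both are adjacent to $T+x$ and to $T+x'$. Some cell contains the first entry of at least $\beta n^{k-1}/q$ of the pairs $(L,T)$ in Lemma~\ref{lem:dec}(b). By the Cauchy--Schwarz inequality, $x$ and $x'$ have $\Omega(n^{3r-1})$ hosts.

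Since $\bj(Y)$ is $\mu$-robust, there is a cell $X\subseteq\D$ with at least $\mu n^k/q$ adjacent pairs $(L,L')$ such that $L'\in X$ and $\bj(L\cup L')=\bj(Y)$. Regard these pairs as a bipartite graph. By Jensen's inequality it contains $\Omega(n^{5r})$ copies of $K_{2,3}$, with sides $\{L,A'\}$ and $\{A,L',A''\}\subseteq X$. For each copy, $AA'A''$ is a piece and $ALL'A'A''$ is a path with the same ends.

Write $Y=\{u_1,\dots,u_k\}$ and $L\cup L'=\{v_1,\dots,v_k\}$, so that $u_i$ and $v_i$ lie in the same part of $\pp_D$. For each $i$, choose a walk $u_i=x_0,x_1,x_2,x_3,x_4=v_i$ as in Lemma~\ref{lem:dec}(b). For $j\in[4]$ choose a host $(B_j,T_j,B_j')$ for $x_{j-1}$ and $x_j$, and form the piece $B_j\,(T_j+x_j)\,B_j'$.

These $4k$ pieces and $AA'A''$ form an absorber for $Y$. Indeed, replacing each $T_j+x_j$ by $T_j+x_{j-1}$ takes in $Y$ and releases $L\cup L'$, and we then replace $AA'A''$ by $ALL'A'A''$. The number of choices is $\Omega(n^h)$ with $h=5r+3k+4k(3r-1)=h_2$, and each tuple arises in a bounded number of ways.
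\end{proof}

\subsection{Light edges and the proof of Lemma~\ref{lem:lat}}

The next lemma says that a family that is not rigid has space to spare. Put $\rho=1/k+\gamma/4$.

\begin{lemma}\label{lem:light}
Suppose $1/n\ll\xi\ll\e,\gamma,1/k$. Let $U\subseteq V'$ with $|V\setminus U|\le\gamma n/4$. Let $w\colon U\to\mathbb R$, and suppose that at least $\e n$ vertices have weight at most $w_0$. Then at least $\xi n^k$ edges $e$ of $H_\D[U]$ satisfy
\[
w(e)\le kw_0+\frac1{\rho n}\sum_{v\in U}(w(v)-w_0)^+ .
\]
\end{lemma}

\begin{proof}
Replacing $w$ by $(w-w_0)^+$, we may assume that $w\ge0$, that $w_0=0$, and that $w$ vanishes on a set $Z$ of at least $\e n$ vertices. We seek $\Omega(n^k)$ edges of weight at most $\sigma=w(U)/(\rho n)$. All vertices are chosen from $U$. Every set $N(K)$ has at least $(\rho+\gamma/2)n$ vertices in $U$, and so does every class of a typing. Every large subset of $V'$ has at least $(2\rho+\gamma/4)n$ vertices in $U$.

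For $P\subseteq V'$ and $j\in\{1,2\}$, let $\theta_j(P)$ be the weight of the $\lceil j\rho n\rceil$-th heaviest vertex of $P\cap U$, if there is one. At most $j\rho n$ vertices of $P\cap U$ are heavier than $\theta_j(P)$. Whenever the terms are defined,
\begin{equation}\label{eq:theta}
\theta_1(P)\le\frac{w(P\cap U)}{\rho n}\qquad\text{and}\qquad
2\theta_2(P)\le\theta_1(P)+\theta_2(P)\le\frac{w(P\cap U)}{\rho n}.
\end{equation}

It is enough to know that
\begin{equation}\label{eq:enough}
\Omega(n^r)\text{ blocks }L\in\D\text{ in }U\text{ have }w(L)\le\theta_2(U).
\end{equation}
Indeed, for each such $L$ and each $T\subseteq Z\setminus L$, there are $\Omega(n)$ vertices $y\in N(L\cup T)$ with $w(y)\le\theta_1(U)$. The edge $L\cup T+y$ then has weight at most $\sigma$ by \eqref{eq:theta}. Observe that \eqref{eq:enough} holds if $S_T$ is large for $\Omega(n^{r-1})$ sets $T\subseteq Z$. It also holds if $Z$ contains $\Omega(n^r)$ blocks of $\D$.

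Suppose first that $\D$ has no typing. If $r\ge3$, then every $S_T$ is large by Lemma~\ref{lem:struct}. If $r=2$, then every vertex has a large neighbourhood in the graph $(V',\D)$ or lies in one of at most three complete components. So either half of the vertices of $Z$ have large neighbourhoods, or a sixth of them form a clique. In all these cases \eqref{eq:enough} holds.

Now suppose that $\D$ has a typing. Choose a class $P_0$ such that $Z_0=Z\cap P_0$ has at least $|Z|/k$ vertices. There is a class $P_1$ with $S_T=P_1\setminus T$ for all $T\subseteq P_0$. If $P_1=P_0$ or $P_1$ is large, then \eqref{eq:enough} holds. So assume that $P_1\ne P_0$ and that $P_1$ is small.

No block of $\D$ lies inside $P_0$, and $\D$ is not rigid. Hence there is a large class $P_2\ne P_0$, and clearly $P_2\ne P_1$. Let $P_3$ be the class such that $r-2$ vertices of $P_0$, one vertex of $P_2$ and one further vertex of $P_3$ form a block of $\D$. We have $P_3\ne P_0$, as otherwise $P_2=P_1$. We also have $P_3\ne P_1$, as otherwise $r-2$ vertices of $P_0$ and one of $P_1$ could be completed both in $P_0$ and in $P_2$.

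If $P_3\ne P_2$, put $t_2=\theta_1(P_2)$ and $t_3=\theta_1(P_3)$. If $P_3=P_2$, put $t_2=t_3=\theta_2(P_2)$. In either case \eqref{eq:theta} gives $\theta_1(P_1)+t_2+t_3\le\sigma$. Form $L\in\D$ from $r-2$ vertices of $Z_0$, a vertex of $P_2$ of weight at most $t_2$, and a vertex of $P_3$ of weight at most $t_3$. Choose $T\subseteq Z_0\setminus L$. Finally choose $y\in N(L\cup T)\subseteq P_1$ with $w(y)\le\theta_1(P_1)$. There are $\Omega(n)$ choices for each vertex, and $w(L\cup T+y)\le\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lat}]
Let $w\in\mathbb R^{\pp_D}$ be orthogonal to all $\mu$-robust vectors. View $w$ as a function on $V'$ with mean $\bar w$. Its minimum $w_0$ is attained on at least $\beta n$ vertices. Apply Lemma~\ref{lem:light} with $U=V'$ and $\e=\beta$. At most $q\mu n^k<\xi n^k$ edges of $H_\D$ have a vector that is not robust, so one of the edges $e$ obtained has $w(e)=0$. Therefore
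\[
0\le kw_0+(\bar w-w_0)/\rho=k\bar w-(k-1/\rho)(\bar w-\min w).
\]
Adding the same inequality for $-w$ gives $(k-1/\rho)(\max w-\min w)\le0$. Since $k>1/\rho$, the function $w$ is constant. As $w(e)=0$, it is zero.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

As in \cite{HS,HHZ}, we use weak hypergraph regularity. The \emph{density} of a $k$-tuple of disjoint vertex sets is the proportion of its transversals that are edges. The tuple $(V_1,\dots,V_k)$ is \emph{$\e$-regular} if its density differs by at most $\e$ from that of $(V_1',\dots,V_k')$ whenever $V_i'\subseteq V_i$ and $|V_i'|\ge\e|V_i|$ for all $i$.

\begin{theorem}[Weak regularity lemma, see \cite{Chung}]\label{thm:reg}
For all $k$, $\e>0$ and $t_0$ there is $t_1$ such that the vertex set of every sufficiently large $k$-graph $G$ has a partition $V_0,V_1,\dots,V_t$ with $t_0\le t\le t_1$, $|V_0|\le\e|V(G)|$ and $|V_1|=\dots=|V_t|$, in which all but at most $\e\binom tk$ of the $k$-tuples of distinct sets among $V_1,\dots,V_t$ are $\e$-regular.
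\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Choose $1/p\ll1/t_1\ll\e,1/t_0\ll d\ll\xi\ll\alpha$. Apply Theorem~\ref{thm:reg} to $H_\D[U]$, and put $s=|V_1|$. Let $\mathcal K$ be the $k$-graph on $[t]$ whose edges are the $\e$-regular $k$-tuples of density at least $d$.

We claim that $\mathcal K$ has a fractional matching $(x_K)_{K\in\mathcal K}$ of size at least $(1-\alpha/4)t/k$. If not, then linear programming duality gives $w\colon[t]\to[0,1]$ of total weight less than $(1-\alpha/4)t/k$ such that every edge of $\mathcal K$ has weight at least $1$. Give the vertices of $V_i$ weight $w(i)$, and give those of $V_0$ weight $1$. Then $w(U)\le(1-\alpha/5)|U|/k$, and at most $(d+\e+1/t_0)n^k<\xi n^k$ edges of $H_\D[U]$ have weight less than $1$.

Let $\e'=\alpha/(20k)$, and let $w_0$ be the weight of the $\lceil\e'n\rceil$-th lightest vertex. Then
\[
\sum_{v\in U}(w(v)-w_0)^+\le w(U)-w_0|U|+\e'n .
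\]
Since $1/(\rho n)\le k/|U|$, Lemma~\ref{lem:light} gives $\xi n^k$ edges of weight at most $kw(U)/|U|+2k\e'<1$. This contradiction proves the claim.

Let $\lambda$ be a multiple of $M$ with $\e s/(2t^k)\le\lambda\le\e s/t^k$. For each $K\in\mathcal K$ we find $\lfloor(1-\alpha/4)x_Ks/\lambda\rfloor$ paths, each using $\lambda$ vertices from every $V_i$ with $i\in K$. We find them one at a time, keeping all paths disjoint.

At every stage each $V_i$ contains a set $V_i'$ of $s'=\lfloor\alpha s/4\rfloor$ unused vertices. By regularity, the sets $V_i'$ with $i\in K$ have at least $d(s')^k/2$ transversal edges. Split each of these edges into two blocks of $\D$. At least a fraction $2^{-k}q^{-4}$ of them agree on the sets $V_i'$ met by the first block, on the cells of the two blocks, and on their index vectors. These edges form a bipartite graph with $(s')^r$ blocks on each side. It has a subgraph of minimum degree at least $2^{-k-2}q^{-4}d(s')^r$, which exceeds $r\lambda(s')^{r-1}$. In this subgraph we greedily find a path of $2\lambda$ pairwise disjoint blocks.

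Cut each path into $M$ subpaths of $2\lambda/M$ blocks, and delete the last block of each subpath. This gives $M$ pieces with equal values, so all the values sum to $\mathbf 0$ modulo $M$. In total there are at most $Mts/(k\lambda)\le p$ pieces. They cover at least $(1-\alpha/4)^2ts-k\lambda t^k-rp\ge|U|-\alpha n$ vertices.
\end{proof}

\section{The rigid case -- proofs of Theorems~\ref{thm:rigid} and~\ref{thm:near}}\label{sec:rigid}

\subsection{Proof of Theorem~\ref{thm:rigid}}

Let $\M_0$ be a partition of $U$ into blocks of $\D$. Let $\pi$ be a uniformly random permutation of $U$ that preserves every class of the typing. Then $\M=\pi(\M_0)$ is again a partition of $U$ into blocks of $\D$.

Fix $L\in\D$ and $L'\in\M_0$. Choose $y\in L'$ in a small class $P$, and reveal $T=\pi(L'-y)$. With probability $1-O(1/n)$, the set $T$ is disjoint from $L$. In that case $N(L\cup T)\subseteq S_T=P\setminus T$, and $\pi(y)$ is uniformly distributed on $(P\cap U)\setminus T$. So $\pi(L')$ is adjacent to $L$ with probability at least
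\[
\left(1-O(1/n)\right)\frac{(1/k+\gamma)n-|V\setminus U|}{(2/k+\gamma)n}\ge\frac12+\frac\gamma2 .
\]
Swapping two values of $\pi$ changes the number of neighbours of $L$ in $\M$ by at most two. We expose $\pi$ one value at a time and apply Azuma's inequality. With probability $1-e^{-\Omega(n)}$, the block $L$ has at least $(1/2+\gamma/4)|\M|$ neighbours in $\M$. A union bound over $L$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:near}}

Suppose that some component $D$ of $\Gamma$ is not rigid. Let $F$ consist of $M$ disjoint blocks from one cell of $D$, with all $M$ consecutive pairs declared to be gaps. Then $\bg(F)\equiv\mathbf 0$. Delete fewer than $M$ vertices from each part of $\pp$ to obtain $U\subseteq V'\setminus V(F)$ with $\bi(U)\equiv\mathbf 0$. Theorem~\ref{thm:flex} gives a cycle that misses at most $|W|+Mq$ vertices.

So assume that all components are rigid. Consider a component $D$ with classes $P_0,\dots,P_{b-1}$, where $b<k$. The \emph{type} of a set $Y$ is the vector $(|Y\cap P_i|)_i$. Call $D$ \emph{deficient} if the type of $V'$ is not a nonnegative real combination of types of blocks of $D$.

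If $D$ is not deficient, then by Carath\'eodory's theorem there is such a combination with at most $b$ terms. Rounding down its coefficients gives disjoint blocks of $D$ covering all but at most $k^2$ vertices of $V'$. Theorem~\ref{thm:rigid} and Dirac's theorem then give a cycle that misses at most $|W|+k^2$ vertices. It remains to show that not all components are deficient.

Let $D$ be deficient, and put $n'=|V'|$. By Farkas' lemma there is a function $w$ on $V'$, equal to a constant $w_i$ on each $P_i$, such that every $L\in D$ satisfies $w(L)>\tau$, where $\tau=rw(V')/n'$. After adding a constant and relabelling, we may assume that $w\ge0$ and $w_0=0$. Then $w$ is not identically zero, so $\tau>0$.

For each $i$ there is a unique $i^*$ such that $r-2$ vertices of $P_0$, one vertex of $P_i$ and one further vertex of $P_{i^*}$ form a block of $D$. The map $i\mapsto i^*$ is an involution, and $w_i+w_{i^*}>\tau$. In particular $0^*\ne0$, say $0^*=1$, and no block of $D$ lies inside $P_0$. Each class has more than $n'/k$ vertices, so summing over $i$ gives
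\[
2\sum_iw_i>b\tau\ge\frac{br}k\sum_iw_i=\frac b2\sum_iw_i .
\]
Thus $b\in\{2,3\}$. If $b=3$, then $2^*=2$ and $w_2>\tau/2$. If $b=2$, put $P_2=\emptyset$. Since $w_1>\tau$ and $w(V')=\tau n'/r$, we obtain $|P_1|+|P_2|/2<n'/r$. Consequently
\begin{equation}\label{eq:sizes}
|P_1|<2n/k\qquad\text{and}\qquad|V'\setminus P_0|<4n'/k-|P_1|\le 3n'/k-\gamma n/2 .
\end{equation}

Let $L,L'\subseteq P_0$ be blocks. Choose $y\in P_1$ and a set $Q$ of $r-2$ vertices of $P_0\setminus(L\cup L')$. The set $L\cup Q+y$ is the union of a block of $D$ and $r-1$ vertices of $P_0$. By \eqref{eq:ext} and \eqref{eq:sizes}, $N(L\cup Q+y)$ consists of more than half of the vertices of $P_1$. The same holds for $L'$, so $L$ and $L'$ have a common neighbour in $\Gamma$. Hence all blocks inside $P_0$ belong to one component $D'\ne D$.

Suppose that $D'$ is also deficient, and let $P_0'$ be its class of minimum weight. No block of $D'$ lies inside $P_0'$, so $|P_0\cap P_0'|<r$. For $r\ge3$ this contradicts \eqref{eq:sizes}, which shows that both sets have at least $n'/2+\gamma n/2$ vertices.

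For $r=2$, the description above shows that the graph $(V',D')$ consists of a complete bipartite component and at most one complete component. The clique $P_0$ lies in the complete component. The pairs in $P_1$ that are adjacent to a fixed $L\subseteq P_0$ belong to $D'$. They form a graph of minimum degree greater than $|P_1|/2$, which contains a triangle. So the complete component also contains a vertex $y\in P_1$. For $x\in P_0$, the block $\{x,y\}$ then lies in both $D$ and $D'$, a contradiction. \qed

\section{Deferred proofs}\label{sec:deferred}

It remains to prove Lemma~\ref{lem:dec}. We use the following partition lemma twice. It serves the same purpose as the partition into closed sets in \cite{Han}, and we prove it by dependent random choice (see \cite{FS}).

\begin{lemma}\label{lem:part}
For all $\eta\in(0,1)$ and $c\in\mathbb N$ there are $q'\in\mathbb N$ and $\beta'>0$ such that the following holds for large $N$. Let $G$ be an $N$-vertex graph with minimum degree at least $\eta N$ whose vertices are coloured with $c$ colours. In polynomial time one can partition $V(G)$ into at most $q'$ parts of size at least $\beta'N$, and assign a colour to each part, so that any two vertices $u,v$ of a part are joined by at least $\beta'N^3$ walks $uaba'v$ in which $a$ and $a'$ have the colour of the part.
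\end{lemma}

\begin{proof}
Choose $s$ with $(1-\eta)^s\le\eta/8$. Put $\theta=\eta/(4sc)$ and $\xi=\eta^2\theta^2/(32s)$. Call an ordered pair of vertices \emph{poor} if it has fewer than $\xi N$ common neighbours.

Pick $z_1,\dots,z_s$ independently and uniformly at random. The expected number of vertices outside $\bigcup_iN_G(z_i)$ is at most $\eta N/8$. The expected number of poor pairs lying inside some $N_G(z_i)$ is at most $s\xi N^2$. By Markov's inequality, for some choice these two numbers are at most $\eta N/2$ and $(\eta\theta N/2)^2/2$, respectively. We find such a choice by exhaustive search.

Split $\bigcup_iN_G(z_i)$ into at most $sc$ monochromatic sets, each contained in some $N_G(z_i)$, and discard those with fewer than $\theta N$ vertices. Say that a vertex \emph{fits} one of the remaining sets $A$ if it has at least $\eta\theta N/2$ neighbours in $A$. The remaining sets cover all but at most $3\eta N/4$ vertices, so every vertex fits one of them. For each $A$, the vertices that do not fit $A$ account for at most half of the at least $\eta N|A|$ edge ends at $A$. So at least $\eta N/2$ vertices fit $A$. We can therefore assign each vertex to a set that it fits, in such a way that every set receives at least $\lfloor\eta N/(2sc)\rfloor$ vertices. This defines the parts and their colours.

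If $u$ and $v$ are assigned to $A$, then there are at least $(\eta\theta N/2)^2$ pairs $(a,a')\in A^2$ with $ua,va'\in E(G)$. At least half of them are not poor, and each of these gives at least $\xi N$ walks $uaba'v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
For a set $W$ of bounded size, let $\Gamma_W$ be the adjacency graph on the blocks avoiding $W$. For large $n$ its minimum degree is at least
\[
\frac1r\binom{n-|W|-r}{r-1}\bigl((1/k+\gamma)n-|W|\bigr)\ge\frac1k\binom nr .
\]
So $\Gamma_W$ has fewer than $k$ components, and none of them disappears when boundedly many further vertices are deleted.

Start with $W=\emptyset$. As long as there is a set $Y$ of at most $f(|W|)$ vertices such that $\Gamma_{W\cup Y}$ has more components than $\Gamma_W$, add $Y$ to $W$. This stops after fewer than $k$ rounds. The final set $W$ has size bounded in terms of $k$ and $f$, and it satisfies (a).

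Put $n'=|V'|$ and $N=\binom{n'}r$. Let $D$ be a component of $\Gamma$ and let $u\in V'$. There are at least $N/(2k)$ blocks $L\in D$ avoiding $u$. For each of them, at least $\binom{n'}{r-1}/k$ sets $T\subseteq V'$ make $L\cup T+u$ an edge. Here we use $r\ge2$. For each such pair $(L,T)$, at least $n'/k$ other vertices $v\in V'$ make $L\cup T+v$ an edge. So, on average over $v$, the vertices $u$ and $v$ share at least $N\binom{n'}{r-1}/(2k^3)$ pairs $(L,T)$, out of at most $N\binom{n'}{r-1}$.

With $\eta=1/(5k^3)$, it follows that $u$ shares at least $\eta N\binom{n'}{r-1}$ pairs with each of at least $\eta n'$ vertices. Apply Lemma~\ref{lem:part}, with one colour, to the graph on $V'$ defined by this relation. We obtain $\pp_D$, with at most $q_0=q_0(k)$ parts.

The common refinement $\pp$ has at most $q_0^k$ parts. So the sets of size at most $k$ have at most $c=(k+1)^{q_0^k}$ different index vectors. Colour the blocks by their index vectors, and apply Lemma~\ref{lem:part} to $\Gamma$ with $\eta=1/k$. This gives the cells and the vectors $\ba_X$. The constants in both applications depend only on $k$. Hence (b)--(d) hold for suitable $q=q(k)$ and $\beta=\beta(k)$, and every step takes polynomial time.
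\end{proof}

\section{Concluding remarks}

For $\ell<k/2$, minimum codegree $(\frac1{2(k-\ell)}+\gamma)n$ forces a Hamilton $\ell$-cycle whenever $k-\ell$ divides $n$ \cite{HS}. At $\ell=k/2$ this constant equals $1/k$, but the Dirac threshold jumps to $1/2$. Our results show that $1/k$ remains the threshold both for efficient decision and for covering all but a bounded number of vertices.

Several questions remain open. We have not treated codegrees between $n/k-n^{\e}$ and $(1/k+o(1))n$. By analogy with \cite{Han}, one may ask whether the problem is polynomial at codegree exactly $n/k$. One may also replace the codegree by the minimum $d$-degree for $k/2\le d<k-1$, as in \cite{HHZ}. That would need a substitute for Lemma~\ref{lem:struct}.

Finally, the case in which $k-\ell$ divides $k$ and $2\le k-\ell<k/2$ is open. There the end of a path consists of several blocks, and it need not behave in the same way when the path is extended forwards and backwards. The shortening argument in the proof of Theorem~\ref{thm:main} therefore does not apply as it stands.

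\begin{thebibliography}{99}

\bibitem{Chung} F.~R.~K. Chung. Regularity lemmas for hypergraphs and quasi-randomness. {\em Random Structures Algorithms}, 2:241--252, 1991.

\bibitem{DHK} E.~Dahlhaus, P.~Hajnal, and M.~Karpi\'nski. On the parallel complexity of Hamiltonian cycle and matching problem on dense graphs. {\em J. Algorithms}, 15:367--384, 1993.

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. {\em Random Structures Algorithms}, 38:68--99, 2011.

\bibitem{GM} F.~Garbe and R.~Mycroft. Hamilton cycles in hypergraphs below the Dirac threshold. {\em J. Combin. Theory Ser. B}, 133:153--210, 2018.

\bibitem{HHZ} H.~H\`an, J.~Han, and Y.~Zhao. Minimum degree thresholds for Hamilton $(k/2)$-cycles in $k$-uniform hypergraphs. {\em J. Combin. Theory Ser. B}, 153:105--148, 2022.

\bibitem{HS} H.~H\`an and M.~Schacht. Dirac-type results for loose Hamilton cycles in uniform hypergraphs. {\em J. Combin. Theory Ser. B}, 100:332--346, 2010.

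\bibitem{Han} J.~Han. Decision problem for perfect matchings in dense $k$-uniform hypergraphs. {\em Trans. Amer. Math. Soc.}, 369:5197--5218, 2017.

\bibitem{KRS} M.~Karpi\'nski, A.~Ruci\'nski, and E.~Szyma\'nska. Computational complexity of the Hamiltonian cycle problem in dense hypergraphs. In {\em LATIN 2010}, volume 6034 of {\em Lecture Notes in Comput. Sci.}, pages 662--673. Springer, 2010.

\bibitem{KKM} P.~Keevash, F.~Knox, and R.~Mycroft. Polynomial-time perfect matchings in dense hypergraphs. {\em Adv. Math.}, 269:265--334, 2015.

\bibitem{KM} P.~Keevash and R.~Mycroft. A geometric theory for hypergraph matching. {\em Mem. Amer. Math. Soc.}, 233(1098), 2015.

\bibitem{KMO} D.~K\"uhn, R.~Mycroft, and D.~Osthus. Hamilton $\ell$-cycles in uniform hypergraphs. {\em J. Combin. Theory Ser. A}, 117:910--927, 2010.

\bibitem{LM} A.~Lo and K.~Markstr\"om. $F$-factors in hypergraphs via absorption. {\em Graphs Combin.}, 31:679--712, 2015.

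\bibitem{Ore} O.~Ore. Hamilton connected graphs. {\em J. Math. Pures Appl.}, 42:21--27, 1963.

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski. Dirac-type questions for hypergraphs -- a survey (or more problems for Endre to solve). In {\em An Irregular Mind}, volume 21 of {\em Bolyai Soc. Math. Stud.}, pages 561--590, 2010.

\bibitem{RRS06} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. {\em Combin. Probab. Comput.}, 15:229--251, 2006.

\bibitem{RRS08} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. An approximate Dirac-type theorem for $k$-uniform hypergraphs. {\em Combinatorica}, 28:229--260, 2008.

\bibitem{RRS09} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. Perfect matchings in large uniform hypergraphs with large minimum collective degree. {\em J. Combin. Theory Ser. A}, 116:613--636, 2009.

\bibitem{Zhao} Y.~Zhao. Recent advances on Dirac-type problems for hypergraphs. In {\em Recent Trends in Combinatorics}, volume 159 of {\em IMA Vol. Math. Appl.} Springer, 2016.

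\end{thebibliography}

\end{document}
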